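# Shock formation despite singular memory: the fractional Westervelt equation and rough perturbations of 2×2 conservation laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that memory kernels of fractional Zener type do not prevent shock formation in the Westervelt equation or in MacCamy's model of nonlinear viscoelasticity. The gradient blows up while the solution stays bounded and the equation stays non-degenerate. We determine exactly which Abel and Mittag-Leffler kernels allow shocks of arbitrarily small amplitude, and prove small-data global existence for all the others. The main tool is an approximate maximum principle for genuinely nonlinear 2×2 systems forced by the derivative of a Hölder function.

## 1. Introduction

We study
$$\rho(u)_{tt}-c^2\Delta u-K*\Delta u_t=0,\tag{1}$$
where $c>0$ and $*$ is convolution over $(0,t)$. The function $\rho$ is smooth on an open interval $J\ni0$, with $\rho(0)=0$, and with $\rho'>0$ and $\rho''\neq0$ throughout $J$. Write $P=\rho^{-1}$. There are two main examples.

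* The Westervelt equation has $\rho(u)=u+ku^2$, $k\ne0$, and $J=\{1+2ku>0\}$.
* In one dimension, with $u(0)=0$, the substitution $y_x=\rho(u)$ gives MacCamy's model [2]: $y_{tt}=(c^2+K(0))P(y_x)_x+K'*P(y_x)_x$.

Kaltenbacher, Meliani and Nikolić [1] treat the Abel and Mittag-Leffler kernels. These have Laplace transforms
$$\hat K(z)=(\mu_1z^b+\mu_2z^{b-a})^{-1},\qquad a,b\in(0,1],\quad \mu_1>0,\quad\mu_2\ge0.\tag{2}$$
If $b<1$, then $K$ is unbounded. If $b=1$, then $K=\mu_1^{-1}E_a(-\mu_2t^a/\mu_1)$, the fractional Zener kernel (law GFE II in [1]). It is bounded, but $K'(0+)=-\infty$ when $a<1$ and $\mu_2>0$.

### Previous results

**Acoustics.** The paper [1] proves local well-posedness and singular limits on a short time interval. It leaves global existence with fractional dissipation open. Other local results are in [3,4]. Small-data global existence is known for strong damping [5,6] and for a fractionally damped third-order model [7].

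**Viscoelasticity.** For kernels that are regular at the origin, smooth solutions can break down [8,9]. Those proofs treat the memory as a lower-order term in a Riccati equation. This fails when $K'$ has a power singularity, and in that case the linear equation even smooths out discontinuities [10]. For singular kernels, local existence and small-data global existence are known [11,12]. The question whether such kernels prevent breakdown for large data goes back to the 1980s; see [13]. I know of no earlier proof of shock formation for (1) with $K'(0+)=-\infty$.

**Scalar models.** Gradient blow-up is known for Burgers' equation with fractional dissipation of any order below one [14]. Oh and Pasqualotto [15] proved it for dispersion of any order below one. Their construction is stable for orders below $2/3$ and uses data of positive codimension otherwise. The system (1) has an additional difficulty: the nonlocal term couples two wave families, and the usual maximum principle is lost.

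### Results

We use the following hypothesis, which holds for (2) when $b=1$.

**(H)** $K:[0,\infty)\to[0,\infty)$ is non-increasing and convex, and $K(0)-K(t)\le Lt^a$ for some $L\ge0$ and $a\in(0,1]$.

On $\mathbb R^d$ we take data
$$u(0)=u_0,\qquad \rho(u)_t(0)=-\operatorname{div}v_0,\qquad u_0,v_0\in C_c^\infty,\quad u_0(\mathbb R^d)\subset J.$$
By Proposition 8 there is a unique maximal solution, smooth in $x$, with lifespan $T_*$. We say that it **forms a shock** if $T_*<\infty$, $u$ stays in a compact subset of $J$, and
$$\limsup_{t\uparrow T_*}\ \big(\|u_t(t)\|_\infty+\|\nabla u(t)\|_\infty\big)=\infty.$$

For $d=1$, put $\Phi(u)=\int_0^u\sqrt{\rho'}$ and $R^0_\pm=\Phi(u_0)\pm v_0/c$. Call the data *admissible* if
$$\mathcal I=\{\tfrac12(R^0_+(x)+R^0_-(x')):x,x'\in\mathbb R\}\subset\Phi(J).$$
This says that the invariant rectangle of the inviscid problem avoids degeneracy. It is automatic when $v_0=0$.

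**Theorem 1 (shock formation).** Assume (H).

(a) Let $d=1$ and take any nonzero admissible data. Let $u^\varepsilon$ be the solution with kernel $\varepsilon K$, and $T_\varepsilon$ its lifespan. Then $u^\varepsilon$ forms a shock for all sufficiently small $\varepsilon\ge0$. Moreover,
$$\lim_{\varepsilon\to0}T_\varepsilon=T_0,\qquad \operatorname{dist}(\Phi(u^\varepsilon),\mathcal I)\le C\varepsilon^{1/(2-a)}\quad\text{on }\mathbb R\times[0,T_\varepsilon).$$

(b) Fix $K$, a dimension $d\ge1$, a nonempty open set $\Omega\subset\mathbb R^d$, and $\delta>0$. There is a solution with $u_0=0$ that forms a shock at a time $T_*\le\delta$. It satisfies $|u|\le\delta$ and stays supported in a fixed compact subset of $\Omega$. In particular, it solves the Dirichlet problem of [1].

**Theorem 2 (unbounded kernels).** Consider the Westervelt equation with a kernel (2) with $b<1$. Impose Dirichlet conditions on a smooth bounded domain $\Omega\subset\mathbb R^d$, and data $(u,u_t)(0)=(u_0,u_1)$. There is $\delta_*>0$ such that solutions with $|u|\le\delta_*$ are unique and the following statements hold.

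(a) Let $u_0,u_1\in C^2(\overline\Omega)$ vanish on $\partial\Omega$, with $\|u_0\|_\infty<\delta_*$. There are $T^\sharp\in(0,\infty]$ and a solution belonging to $W^{2,d+2}(\Omega\times(0,T))\subset C^1(\overline\Omega\times[0,T])$ for every finite $T\le T^\sharp$. Either $T^\sharp=\infty$ or $\|u(T^\sharp)\|_\infty=\delta_*$.

(b) Let $d\le3$. Suppose $(u_0,u_1)$ is small in $H^3\times H^2$, and $u_0,\Delta u_0,u_1$ vanish on $\partial\Omega$. Then there is a global solution, with $u\in L^\infty(0,\infty;H^2)$ and $u_t\in L^2(0,\infty;H^2)$.

Thus **a kernel in the family (2) allows shocks of arbitrarily small amplitude if and only if $b=1$.** Theorem 2(b) answers the global existence question of [1] for its fractional limit problem, which is the case $\mu_2=0$.

Theorem 1 follows from a general estimate. Let $F$ be a smooth flux on an open set $\mathcal O\subset\mathbb R^2$, such that $DF$ has eigenvalues $\lambda_1<\lambda_2$. Suppose the Riemann invariants $(R_1,R_2)$ are smooth coordinates on $\mathcal O$. Let $l_i=\nabla R_i$ be the left eigenvectors and $r_i$ the dual right eigenvectors. Assume genuine nonlinearity: $\kappa_i=\nabla\lambda_i\cdot r_i\neq0$. Fix $\sigma\in(0,\frac12]$ and a compact set $\mathcal R\subset\mathcal O$ that is a rectangle in the coordinates $R_i$.

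An **$\eta$-solution** is a Lipschitz map $U$ with values in $\mathcal R$ such that, for some locally bounded measurable $G$,
$$U_t+F(U)_x=G_x,\qquad |G(x+h,t)-G(x,t)|\le\eta^2|h|^{2\sigma}.$$
No bound on the Lipschitz constant is assumed, and $G$ need not have any sign or structure.

**Theorem 3 (a priori estimate).** There is $C=C(F,\mathcal R,\sigma)$ such that every $\eta$-solution on $\mathbb R\times[0,T]$ satisfies
$$|U(x+h,t)-U(x,t)|\le C\Big(\frac{|h|}{\min(t,T-t)}+\eta|h|^\sigma\Big)\tag{3}$$
and, for $i=1,2$ and all $t\in[0,T]$,
$$\Big|\sup_xR_i(U(x,t))-\sup_xR_i(U(x,0))\Big|\le C(\eta T^\sigma)^{1/(1-\sigma)}.\tag{4}$$
The same bound holds for the infima.

Estimate (3) says that a solution that survives for a while longer cannot be steep. Estimate (4) controls the amplitude up to the time of breakdown. Theorem 3 also gives open sets of wave-breaking data for the fractional KdV equation of every order in $(0,1)$; see Corollary 7.

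We do not describe the blow-up profile or continue the solution past the shock. Bounded kernels without a Hölder modulus, and large amplitudes when $b<1$, are not treated.

## 2. Proof of Theorem 3

Let $B_r(z)$ be the open square in the $(x,t)$-plane with centre $z$ and half-width $r$, and let $B_r=B_r(0)$. If $U$ is an $\eta$-solution, then $U(\ell\,\cdot,\ell\,\cdot)$ is an $\eta\ell^\sigma$-solution.

The key step is the following lemma. Its proof is a blow-up argument in the scaling of weakly nonlinear geometric optics (compare [16]).

**Lemma 4.** There are $\delta_0,C_0>0$ such that every $\eta$-solution on $B_2$ with oscillation at most $\delta_0$ satisfies
$$|U(x,t)-U(x',t)|\le C_0\big(|x-x'|+\eta|x-x'|^\sigma\big)\quad\text{on }\overline{B_1}.$$

*Proof.* **Step 1: rescaling.** Let $d(z)$ be the distance from $z$ to $\partial B_2$ in the maximum norm. Set
$$M(U)=\sup\frac{|U(x+h,t)-U(x,t)|}{|h|/d(x,t)+\eta|h|^\sigma},$$
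where $h\ne0$ and both points lie in $B_2$. This is finite because $U$ is Lipschitz.

If the lemma fails, there are $\eta_n$-solutions $U_n$ whose oscillation tends to zero and for which $M_n=M(U_n)\to\infty$. We pass to subsequences freely, so we may assume $U_n\to U_*\in\mathcal R$ uniformly. Choose $(x_n,t_n,h_n)$ at which the quotient is at least $M_n/2$. Put $d_n=d(x_n,t_n)$ and
$$A_n=M_n\big(|h_n|/d_n+\eta_n|h_n|^\sigma\big).$$
Then $A_n\le2\operatorname{osc}U_n\to0$.

Translate $(x_n,t_n)$ to the origin, rescale so that $|h_n|$ becomes $1$, and drop the index $n$. On the square $B_{d_n/2}(x_n,t_n)$ we had $d\ge d_n/2$, and $d_n/|h_n|\ge M/A$. Hence the new $U$ is an $(A/M)$-solution on $B_{M/(2A)}$, and there
$$|U(x+h,t)-U(x,t)|\le2A\max(|h|,|h|^\sigma).\tag{5}$$
For one choice of sign,
$$|U(\pm1,0)-U(0,0)|\ge A/2.\tag{6}$$

**Step 2: a moving frame.** Fix $i\in\{1,2\}$ and let $j$ be the other index. Take $\chi\in C_c^\infty(-1,1)$ with $\chi\ge0$ and $\int\chi=1$. Define $X(t)$ and $\bar U$ by
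$$\dot X=\lambda_i(\bar U),\qquad X(0)=0,\qquad \bar U=\int U(X(t)+y,t)\chi(y)\,dy.$$
Introduce the slow time $s=At$ and
$$V(y,s)=A^{-1}\big(U(X(t)+y,t)-\bar U\big)=\alpha\,r_i(\bar U)+\beta\,r_j(\bar U).$$
Since $\dot X$ is bounded and $M\to\infty$, the domains of $V$ exhaust $\mathbb R^2$. By (5), $V$ is equicontinuous in $y$ and $|V|\le C(1+|y|)$. Also $\int V\chi\,dy=0$. All bounds below are local in $(y,s)$ and uniform in $n$.

Put $\nu=(\lambda_j-\lambda_i)(\bar U)$. With eigenvectors evaluated at $\bar U$, the equation becomes
$$\bar U_s+\nu\beta_y\,r_j+A(V_s+Q_y)=0,\tag{7}$$
where
$$Q=A^{-2}\big[F(\bar U+AV)-F(\bar U)-A\,DF(\bar U)V-G(X+y,t)+G(X,t)\big].$$
The contribution of $G$ is $O(M^{-2})$, so $Q=\frac12D^2F(U_*)(V,V)+o(1)$ locally uniformly.

Integrating (7) against $\chi$ gives
$$\bar U_s=\zeta r_j+A\int Q\chi'\,dy,\qquad \zeta(s)=\nu\int\beta\chi'\,dy.\tag{8}$$
In particular $\bar U_s$ is bounded. Now apply $l_i(\bar U)$ and $l_j(\bar U)$ to (7). Using (8), we obtain
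$$\alpha_s+(l_iQ)_y-(l_i)_sV=f(s),\qquad f=-l_i\int Q\chi'\,dy,\tag{9}$$
$$\zeta+\nu\beta_y+A\beta_s=-A\Big[(l_jQ)_y-(l_j)_sV+l_j\int Q\chi'\,dy\Big].\tag{10}$$

**Step 3: compactness.** By (9), each fixed mollification of $\alpha$ in $y$ is uniformly Lipschitz in $s$. Since $\alpha$ is equicontinuous in $y$, it is equicontinuous in $(y,s)$. So $\alpha\to\alpha_*$ locally uniformly. Also $f\rightharpoonup f_*$ weak-$*$.

Since $\bar U\to U_*$ uniformly, $\bar U_s\to0$ in distributions. By (7), every weak-$*$ limit of $\beta$ is then independent of $y$. Its $\chi$-average vanishes, so $\beta\rightharpoonup0$ and $\zeta\rightharpoonup0$. Consequently,
$$\alpha\beta\rightharpoonup0,\qquad\zeta\alpha\rightharpoonup0.\tag{11}$$

We also claim that
$$\zeta\beta+\tfrac\nu2(\beta^2)_y\to0\quad\text{in distributions}.\tag{12}$$
Let $\beta^\delta$ be the mollification of $\beta$ in $y$ at a fixed scale $\delta$. By (10), $\zeta+\nu\beta^\delta_y+A\beta^\delta_s=O_\delta(A)$. Multiplying by $\beta^\delta$ gives
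$$\zeta\beta^\delta+\tfrac\nu2\big((\beta^\delta)^2\big)_y=-\tfrac A2\big((\beta^\delta)^2\big)_s+O_\delta(A),$$
and the right side tends to zero in distributions. Since $|\beta-\beta^\delta|\le C\delta^\sigma$ uniformly in $n$, letting $\delta\to0$ proves (12).

**Step 4: the limit equation.** Evaluate all coefficients at $U_*$, and set $e=(\partial_{r_j}l_i)r_j$. Differentiating $l_iDF=\lambda_il_i$ along $r_i$ and along $r_j$ gives
$$l_iD^2F(r_i,r_i)=\kappa_i,\qquad l_iD^2F(r_j,r_j)=-\nu e.$$
Together with (8), this yields constants $e_1,e_2$ such that
$$l_iQ=\tfrac{\kappa_i}2\alpha^2+e_1\alpha\beta-\tfrac{\nu e}2\beta^2+o(1),\qquad (l_i)_sV=e_2\zeta\alpha+e\zeta\beta+o(1).$$
Insert these expressions in (9). The mixed terms vanish in the limit by (11). The two terms containing $e$ add up to $-e$ times the expression in (12). Therefore
$$\partial_s\alpha_*+\tfrac{\kappa_i}2\partial_y(\alpha_*^2)=f_*(s)\quad\text{on }\mathbb R^2.$$

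**Step 5: the limit is constant in $y$.** We use an argument of Dafermos [17]. Since $\alpha_*$ is continuous with linear growth, every point lies on a global solution of $Y'=\kappa_i\alpha_*(Y,s)$. Integrating the equation between $Y$ and $Y+h$ gives
$$\frac d{ds}\,\frac1h\int_0^h\alpha_*(Y+y,s)\,dy=f_*-\frac{\kappa_i}{2h}\big(\alpha_*(Y+h,s)-\alpha_*(Y,s)\big)^2.$$
The last term has opposite signs for $h>0$ and $h<0$. Letting $h\to0$ from both sides shows that $\frac d{ds}\alpha_*(Y(s),s)=f_*$.

The difference between the values of $\alpha_*$ on two such curves is therefore constant. If it were nonzero, the difference of the curves would be a nonconstant affine function of $s$. The curves would then meet at a point where $\alpha_*$ takes two values. Hence $\alpha_*(\cdot,0)$ is constant.

We have shown that $l_i(U_*)\big(U(\pm1,0)-U(0,0)\big)=o(A)$ along a subsequence. Doing this for $i=1$ and then for $i=2$ contradicts (6). ∎

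To remove the smallness of the oscillation we use Lax's argument [18].

**Lemma 5.** A $0$-solution on $\mathbb R\times[0,T]$ satisfies $\kappa_i(U)\partial_xR_i(U)\ge-C/T$ almost everywhere at $t=0$. Consequently, every $0$-solution on $\mathbb R^2$ is constant. Also, nonconstant data with equal limits at $\pm\infty$ have a finite Lipschitz lifespan.

*Proof.* Let $X(t,\xi)$ be the bi-Lipschitz flow of $\lambda_i(U)$, and let $Z=X_\xi>0$. Along almost every trajectory, $R_i$ is constant, $\dot R_j=(\lambda_i-\lambda_j)\partial_xR_j$, and $\dot Z=Z\,\partial_x\lambda_i(U)$. Choose $H$ on the rectangle with
$$\partial_{R_j}H=\frac{\partial_{R_j}\lambda_i}{\lambda_i-\lambda_j}.$$
Then
$$\frac d{dt}\big(e^{-H}Z\big)=e^{-H}\kappa_i\,\partial_\xi R_i(U(\xi,0)).$$
Here $H$ is bounded, and $\kappa_i$ has a fixed sign and is bounded away from zero. So $Z(T)>0$ gives the inequality.

For a solution on $\mathbb R^2$, apply it with $T\to\infty$ to the time translates of $U(x,t)$ and of $U(-x,-t)$. For the last assertion, note that some $\partial_xR_i$ takes both signs initially. ∎

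*Proof of (3).* For $z=(x,t)$ with $0<t<T$, put $D(z)=\min(t,T-t,\eta^{-1/\sigma})$. This function is 1-Lipschitz. Let $\theta(U)$ be the largest $\theta\in(0,\frac12]$ such that $U$ has oscillation at most $\delta_0$ on every square $B_{\theta D(z)}(z)$. It is positive because $U$ is Lipschitz.

We claim that $\theta(U)$ has a positive lower bound depending only on $F,\mathcal R,\sigma$. Otherwise, there are solutions $U_n$ with $\theta_n\to0$, and points $z_n$ such that the oscillation on $B_{2\theta_nD(z_n)}(z_n)$ exceeds $\delta_0$. Rescale about $z_n$ so that $\theta_nD(z_n)$ becomes $1$. We get $\theta_n^\sigma$-solutions on $B_{1/\theta_n}$ with two properties:

* their oscillation on $B_2$ exceeds $\delta_0$;
* their oscillation on $B_{1/2}(z)$ is at most $\delta_0$ for every $z\in B_{1/(2\theta_n)}$.

By Lemma 4, their increments in $x$ are at most $C(|h|+\theta_n^\sigma|h|^\sigma)$ for $|h|\le1/4$. By the equation, their mollifications in $x$ are uniformly Lipschitz in $t$. A subsequence therefore converges locally uniformly to a solution on $\mathbb R^2$ with $G=0$. The limit is globally Lipschitz in $x$, hence also in $t$, and it is nonconstant. This contradicts Lemma 5 and proves the claim.

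Apply Lemma 4 on $B_{\theta D(z)}(z)$ when $|h|\le\theta D(z)/2$, and use the boundedness of $U$ otherwise. This gives
$$|U(x+h,t)-U(x,t)|\le C\min(1,|h|/D(z))+C\eta|h|^\sigma.$$
Since $\min(1,\eta^{1/\sigma}|h|)\le\eta|h|^\sigma$, estimate (3) follows. ∎

*Proof of (4).* We may assume that $\eta>0$. We may also assume that $\eta T^\sigma$ is small, since otherwise (4) is trivial. Let $I$ be a closed time interval of length $\tau$ on which $\min(t,T-t)\ge\tau$. Put
$$h=(\eta\tau)^{1/(1-\sigma)},\qquad \omega=h/\tau=\eta h^\sigma=(\eta\tau^\sigma)^{1/(1-\sigma)}.$$
Let $U^h$ and $G^h$ be the convolutions in $x$ with $\chi_h=h^{-1}\chi(\cdot/h)$. By (3), $|U(x-y,t)-U^h(x,t)|\le C\omega$ for $|y|\le h$ and $t\in I$. In particular, $U^h$ stays in a fixed compact subset of $\mathcal O$.

As in the commutator estimate of [19], write $U^h_t+DF(U^h)U^h_x=E$, where
$$E=G^h_x-\int\chi_h'(y)\Big[F(U(x-y))-F(U^h(x))-DF(U^h(x))\big(U(x-y)-U^h(x)\big)\Big]dy.$$
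Both terms are $O(\omega^2/h)$. Hence
$$\big|(\partial_t+\lambda_i(U^h)\partial_x)R_i(U^h)\big|\le C\omega^2/h.$$
The supremum and infimum of $R_i(U^h)$ therefore vary over $I$ by at most $C\tau\omega^2/h=C\omega$. Those of $R_i(U)$ also vary by at most $C\omega$.

Cover $(0,T)$ by the intervals $[2^{-n-1}T,2^{-n}T]$, $n\ge1$, and their reflections about $T/2$. The errors form a geometric series with sum at most $C(\eta T^\sigma)^{1/(1-\sigma)}$. Continuity at the endpoints completes the proof. ∎

## 3. A breakdown criterion

**Proposition 6.** Let $U_0\in C^1_b(\mathbb R)$ take values in a compact subset of the interior of $\mathcal R$. Suppose its Lipschitz lifespan for $G=0$ is less than $T<\infty$. Let $U_n:\mathbb R\times[0,T_n)\to\mathbb R^2$ be Lipschitz on $\mathbb R\times[0,t]$ for each $t<T_n$. Assume:

1. $U_n(0)$ is bounded in $C_b^1$ and converges uniformly to $U_0$.
2. There are $\eta_n\to0$ with the following property. Whenever $t<\min(T,T_n)$ and $U_n$ takes values in $\mathcal R$ on $\mathbb R\times[0,t]$, it is an $\eta_n$-solution there.

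Then, for large $n$, we have $T_n\le T$, and $U_n$ stays in $\mathcal R$. The suprema and infima of $R_i(U_n)$ stay within $C\eta_n^{1/(1-\sigma)}$ of their initial values.

*Proof.* As long as $t<\min(T,T_n)$ and $U_n$ has stayed in $\mathcal R$, estimate (4) keeps it a fixed distance from $\partial\mathcal R$ for large $n$. By continuity, $U_n$ stays in $\mathcal R$ up to time $\min(T,T_n)$, with the stated bounds.

Suppose $T_n>T$ along a subsequence. By classical $C^1$ theory, the unforced system with data $U_n(0)$ is solvable on $[-t_0,0]$, with $t_0>0$ independent of $n$. Its values lie in $\mathcal R$, because Riemann invariants are transported. Gluing the two pieces gives $\eta_n$-solutions on $[-t_0,T']$ for every $T'<T$.

By (3) and the equation, a subsequence converges locally uniformly. The limit is a $0$-solution on $\mathbb R\times[0,T']$ for every $T'<T$, with datum $U_0$. This contradicts the assumption on the lifespan. ∎

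**Corollary 7.** Let $0<\gamma<1$ and $0\ne\phi\in H^2(\mathbb R)$. There are an $H^2$-neighbourhood $\mathcal N$ of $\phi$ and $\lambda_0>0$ with the following property. For $\psi\in\mathcal N$ and $\lambda>\lambda_0$, the solution of
$$u_t+uu_x+|\partial_x|^{\gamma-1}u_x=0,\qquad u(0)=\lambda\psi,$$
stays bounded while $\|u_x\|_\infty$ becomes unbounded in finite time.

*Proof.* Write $u=\lambda\tilde u(x,\lambda t)$. Then $\tilde u$ solves Burgers' equation with forcing $G_x$, where $G=c_\gamma\lambda^{-1}\int(|x-y|^{-\gamma}-|y|^{-\gamma})\tilde u(y,t)\,dy$. Thus
$$|G(x+h,t)-G(x,t)|\le C\lambda^{-1}\|\tilde u(t)\|_\infty|h|^{1-\gamma}.$$
Regard $(\tilde u,0)$ as a solution of the system with flux $(U_1^2/2,\ \Lambda U_2+U_2^2/2)$, with $\Lambda$ large. By Lemma 5, Proposition 6 applies to any sequences $\psi_n\to\phi$ and $\lambda_n\to\infty$. It gives boundedness and a finite lifespan for large $n$. The standard $H^2$ continuation criterion then forces $\|u_x\|_\infty$ to be unbounded. Since the sequences were arbitrary, $\mathcal N$ and $\lambda_0$ exist. ∎

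## 4. Proof of Theorem 1

### 4.1 Local theory

Put $w=c^{-2}v_0-1*\nabla u$ and $q=K*\nabla u$. Integrating (1) once in time gives the equivalent system
$$\rho'(u)u_t+c^2\operatorname{div}w=\operatorname{div}q+f,\qquad w_t+\nabla u=0,\tag{13}$$
with $f=-(1*K)\Delta u_0$.

By (H) and Pólya's criterion, $K(|t|)=\int e^{it\xi}d\mu(\xi)$ for a positive measure $\mu$ of mass $K(0)$. For a real continuous function $\varphi$, put $\psi(\xi)=\int_0^te^{-is\xi}\varphi(s)\,ds$. Then
$$2\int_0^t\varphi\,(K*\varphi)\,ds=\int|\psi|^2d\mu,\qquad (K*\varphi)(t)=\int e^{it\xi}\psi\,d\mu.$$
Cauchy–Schwarz gives Staffans' inequality [20]:
$$|(K*\varphi)(t)|^2\le2\bar K\int_0^t\varphi\,(K*\varphi)\,ds\qquad\text{for any }\bar K>K(0).\tag{14}$$

**Proposition 8.** Assume (H), and let $H^\infty=\bigcap_sH^s(\mathbb R^d)$.

(i) System (13) has a unique maximal solution in $C^1([0,T_*);H^\infty)$ with $u$ taking values in $J$. If $T_*<\infty$ and $u$ stays in a compact subset of $J$, the solution forms a shock.

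(ii) While $u$ stays in a compact interval $J'\subset J$, the support of $(u,w)$ spreads with speed at most $\Lambda=\Lambda(J',\rho,c,\bar K)$.

(iii) For the kernels $\varepsilon K$, the lifespans satisfy $\liminf_{\varepsilon\to0}T_\varepsilon\ge T_0$.

*Proof.* (i) We allow any data in $H^\infty$ and any $f\in C([0,\infty);H^\infty)$. For an integer $s>d/2+1$, define
$$E_s=\sum_{|\gamma|\le s}\int\Big(\rho'(u)|\partial^\gamma u|^2+c^2|\partial^\gamma w|^2+2\int_0^t\partial^\gamma q\cdot\nabla\partial^\gamma u\,dt'\Big)dx.$$
While $u$ takes values in $J'$, (14) gives $\|(u,w,q)\|_{H^s}^2\le CE_s$. By (13),
$$E_s'=\sum_{|\gamma|\le s}\int\Big(\rho''(u)u_t|\partial^\gamma u|^2+2\partial^\gamma u\,\big(\partial^\gamma f-[\partial^\gamma,\rho'(u)]u_t\big)\Big)dx.$$
Let $\mathcal B=\|u_t\|_\infty+\|\nabla u\|_\infty$. The Moser inequalities [21] and (13) give
$$\|[\partial^\gamma,\rho'(u)]u_t\|_2\le C\mathcal B\big(\|u_t\|_{H^{s-1}}+\|u\|_{H^s}\big),$$
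$$\|u_t\|_{H^{s-1}}\le C\big(\|(w,q,f)\|_{H^s}+\mathcal B\|u\|_{H^s}\big).$$
Using Sobolev embedding in (13) as well, we obtain
$$E_s'\le C(1+\mathcal B)^2\big(E_s+\|f\|_{H^s}^2\big),\qquad \mathcal B\le C\big(E_s^{1/2}+\|f\|_{H^s}\big).\tag{15}$$

To construct a solution, compose $\nabla$ and $\operatorname{div}$ with a symmetric mollifier, both in (13) and in the definition of $q$. The resulting Volterra equation in $H^s$ is solvable by Picard iteration, and it satisfies (15) uniformly in the mollifier. For one fixed $s$, this gives an existence time depending only on the $H^s$ bounds of the data and of $f$, and on a compact subset of $J$ containing the initial range. The first inequality in (15) propagates all higher norms on the same interval. Compactness gives a solution.

The difference of two solutions satisfies (13) with coefficient $\rho'(u^1)$ and source $(\rho'(u^2)-\rho'(u^1))u^2_t$. The energy identity with $\gamma=0$ gives uniqueness.

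Suppose $T_*<\infty$, $u$ stays in $J'$, and $\mathcal B$ is bounded. Then all Sobolev norms are bounded, by (15). Restart at $t_0<T_*$, adding the history $\int_0^{t_0}K(t-t')\Delta u(t')\,dt'$ to $f$. The new existence time is independent of $t_0$, which contradicts maximality.

(ii) Suppose the data vanish for $|x-x_0|<r$. On that ball $f=0$. With $e(u)=\int_0^u\xi\rho'(\xi)\,d\xi$, we have there
$$\partial_t\big(e(u)+\tfrac{c^2}2|w|^2\big)+\operatorname{div}\big(u(c^2w-q)\big)+q\cdot\nabla u=0.$$
Integrate over $0<t<\tau(x)=\min(t_1,(r-|x-x_0|)/\Lambda)$, and apply (14) for each fixed $x$. This gives
$$\int_{|x-x_0|<r}\Big[e(u)+\tfrac{c^2}2|w|^2+\tfrac1{2\bar K}|q|^2-u(c^2w-q)\cdot\nabla\tau\Big]_{t=\tau(x)}dx\le0.$$
For large $\Lambda$, the integrand is positive definite in $(u,w,q)$. Hence $u$ and $w$ vanish at $(x_0,t_1)$ if $\Lambda t_1<r$.

(iii) Fix $T<T_0$. As long as $t\le T$ and $u^\varepsilon-u^0$ is small in $C^1_{x,t}$, (15) bounds all Sobolev norms uniformly in $\varepsilon$. The right side of (13) is then $O(\varepsilon)$ in every $H^s$. The $L^2$ estimate for the difference, interpolation, and (13) show that $u^\varepsilon-u^0=o(1)$ in $C^1_{x,t}$ on this interval. By continuity and (i), $T_\varepsilon>T$ for small $\varepsilon$. ∎

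### 4.2 The memory term is the derivative of a Hölder function

Put $m=-K'$, $c_\infty^2=c^2+K(0)$, and $v=c^2w-K*\nabla(u-u_0)$. Then $v(0)=v_0$. Since $K*u_t=K(0)u-K(t)u_0-m*u$, we have
$$\rho(u)_t+\operatorname{div}v=0,\qquad v_t+c_\infty^2\nabla u=\nabla g,\qquad g=m*u+K(t)u_0.\tag{16}$$

**Lemma 9.** With supremum norms taken over $\mathbb R^d\times[0,t]$,
$$|(m*u)(x+h,t)-(m*u)(x,t)|\le2L|h|^a\big(\|u\|_\infty+\|w\|_\infty\big),$$
$$c^2\|w\|_\infty\le\|v\|_\infty+K(0)\big(\|w(0)\|_\infty+t\|\nabla u_0\|_\infty\big).$$

*Proof.* The function $m$ is nonnegative and non-increasing. Let $r=|h|$ and $m_r=\min(m,m(r))$. Both $\|m-m_r\|_{L^1}$ and $r\,m(r)$ are at most $\int_0^rm\le Lr^a$. So the increment of $(m-m_r)*u$ is at most $2Lr^a\|u\|_\infty$.

Next, $\nabla(m_r*u)=-m_r*w_t$. Since $m_r$ is monotone, integration by parts in time bounds this by $2m(r)\|w\|_\infty$. The first estimate follows.

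For the second, use $\nabla u=-w_t$ to write
$$v=c_\infty^2w-m*w-K(t)w(0)+(1*K)\nabla u_0,$$
and note that $\|m\|_{L^1}\le K(0)$. ∎

### 4.3 Proof of Theorem 1(a)

Let $d=1$. Set $U=(\rho(u),v/c_\infty)$ and use $c_\infty t$ as the time variable. Then (16) reads
$$U_t+F(U)_x=G_x,\qquad F(U)=(U_2,P(U_1)),\qquad G=(0,c_\infty^{-2}g).\tag{17}$$
On $\mathcal O=\rho(J)\times\mathbb R$, the eigenvalues are $\pm\rho'(u)^{-1/2}$ and the Riemann invariants are $\Phi(u)\pm U_2$. Both fields are genuinely nonlinear because $\rho''\ne0$. By admissibility, there is a compact rectangle $\mathcal R\subset\mathcal O$ whose interior contains the range of $U_0=(\rho(u_0),v_0/c)$.

For $\varepsilon=0$ the solution stays in $\mathcal R$. By Proposition 8(i) and uniqueness of Lipschitz solutions, the Lipschitz lifespan of $U_0$ is $cT_0$. It is finite by Lemma 5. Fix $T>cT_0$.

For the kernel $\varepsilon K$ we have $c_\infty=c+O(\varepsilon)$, so $U^\varepsilon(0)=U_0+O(\varepsilon)$ in $C_b^1$. Up to time $T$, and as long as $U^\varepsilon$ stays in $\mathcal R$, Lemma 9 bounds $w$ uniformly. It then gives
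$$|G(x+h,t)-G(x,t)|\le C\varepsilon|h|^a.$$
Thus Proposition 6 applies along every sequence $\varepsilon\to0$, with $\sigma=a/2$ and $\eta=C\sqrt\varepsilon$. For small $\varepsilon$, it shows that $U^\varepsilon$ stays in $\mathcal R$ and that $c_\infty T_\varepsilon\le T$. It also gives the amplitude bound, because $\eta^{1/(1-\sigma)}=C\varepsilon^{1/(2-a)}$.

By Proposition 8(i), a shock forms. Letting $T\downarrow cT_0$ and using Proposition 8(iii) gives $T_\varepsilon\to T_0$. ∎

### 4.4 Proof of Theorem 1(b)

After a translation, assume $\{|x|\le2r_0\}\subset\Omega$. Choose a rectangle $\mathcal R$ around $0$ on which $|u|\le\delta$. Choose $0\ne\phi\in C_c^\infty(-1,1)$ such that $U_0=(0,\phi)$ takes values in its interior. By Lemma 5, we can fix $T$ larger than the Lipschitz lifespan of $U_0$. For small $\ell>0$, take
$$u_0=0,\qquad v_0=c_\infty\,\phi\Big(\frac{|x|-r_0}\ell\Big)\frac x{|x|}.$$
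By uniqueness, the solution is radial.

The rescaled function $u(\ell x,\ell t)$ solves (1) with kernel $K(\ell t)$. This kernel has the same value at zero and satisfies (H) with constant $L\ell^a$. In the rescaled variables, put
$$y=|x|-r_0/\ell,\qquad U=\Big(\rho(u),\ \frac{v\cdot x}{c_\infty|x|}\Big),$$
and again use $c_\infty t$ as time. Extend $U$ continuously, as a constant in $y$, to $y\le-r_0/\ell$. Its initial value is $U_0$ for every small $\ell$.

Up to time $T$, and as long as $U$ stays in $\mathcal R$, Proposition 8(ii) confines its support to $|y|\le C_1$. The constant $C_1$ is independent of $\ell$. Hence $U$ solves the system (17) in the variable $y$, now with
$$G=\Big(-\int_{-C_1}^y\frac{(d-1)U_2(y',t)}{y'+r_0/\ell}\,dy',\ \ c_\infty^{-2}g\Big).$$
The first component has increments at most $C\ell\min(1,|h|)$. By Lemma 9 and $u_0=0$, the second has increments at most $C\ell^a|h|^a$.

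Proposition 6 therefore applies, with $\sigma=a/2$ and $\eta=C\ell^{a/2}$. For small $\ell$, the solution stays in $\mathcal R$ and has finite lifespan. By Proposition 8(i), it forms a shock. In the original variables its lifespan is $O(\ell)$, and its support lies in $\big||x|-r_0\big|\le C_1\ell$. ∎

## 5. Proof of Theorem 2

We use maximal regularity, following the approach to parabolic Volterra equations in [22]. Let $\mathcal A=-\Delta$ with domain $\mathsf D=H^2\cap H_0^1$. Put
$$\rho_1=(1+2ku_0)u_1,\qquad \mathsf b=c^2t+1*K,\qquad \mathsf F=t\rho_1-\tfrac12c^2t^2\mathcal Au_0.$$
Integrating (1) twice gives, for $y=u-u_0$,
$$y+\mathsf b*\mathcal Ay=\mathsf F-k(u^2-u_0^2).\tag{18}$$
In this section a *solution* is a function $u$ satisfying (18) that is, locally in time, bounded and in $L^2(\mathsf D)$.

Define $\mathcal M=(I+\mathsf b*\mathcal A)^{-1}$ by solving the scalar Volterra equation on each eigenspace of $\mathcal A$. This operator is causal and commutes with time translations. At an eigenvalue $\lambda$, its symbol is $z^2/\mathcal D$, where
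$$\mathcal D=z^2+\lambda S(z),\qquad S=c^2+z\hat K.$$

**Symbol estimates.** Let $\operatorname{Re}z>0$. Both $z^b$ and $z^{b-a}$ lie in a sector of half-angle $\frac\pi2\max(b,|b-a|)<\frac\pi2$. This is where $b<1$ is used. It follows that, for some $\gamma>0$,
$$\operatorname{Re}\hat K\ge\gamma|\hat K|,\qquad |\hat K|^{-1}\asymp\mu_1|z|^b+\mu_2|z|^{b-a},\qquad |z\hat K'|\le C|\hat K|.$$
In particular, $z\hat K\to0$ as $z\to0$, and $|z\hat K|$ is bounded below on $|z|\ge r$ for each $r>0$.

We claim that, uniformly over the eigenvalues,
$$|\mathcal D|\ge C^{-1}(|z|^2+\lambda).\tag{19}$$
For $|z|\le r$ with $r$ small, this holds because $S$ is close to $c^2$ and the eigenvalues are bounded away from zero. For $|z|\ge r$,
$$|\mathcal D|\ge|z|\operatorname{Re}(\mathcal D/z)\ge\gamma\lambda|z\hat K|\ge C^{-1}\lambda(1+|S|),$$
and $|z|^2\le|\mathcal D|+\lambda|S|$. This proves (19).

On $\operatorname{Re}z=1$, the function $S/z=c^2/z+\hat K$ satisfies $\operatorname{Re}(S/z)\ge\gamma|\hat K|\ge C^{-1}|S/z|$. Hence $\zeta=z^2/S$ satisfies $|\arg\zeta|\le\pi-\gamma'$ for some $\gamma'>0$. Moreover, $1/S$, $zS'/S$ and $z\zeta'/\zeta$ are bounded on this line.

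We use two published facts, valid for $1<q<\infty$.

* The family $\{\zeta(\zeta+\mathcal A)^{-1}:|\arg\zeta|\le\pi-\gamma'\}$ is $R$-bounded on $L^q(\Omega)$ [23].
* If $\{M(\omega),\omega M'(\omega):\omega\neq0\}$ is $R$-bounded on $L^q(\Omega)$, then $M$ is a Fourier multiplier on $L^q(\mathbb R;L^q(\Omega))$ [24].

They apply to $M=\zeta(\zeta+\mathcal A)^{-1}$ with $z=1+i\omega$, because $\zeta\,\partial_\zeta M=M(I-M)$. Thus $\mathcal M$ is bounded for the norm
$$\|\varphi\|_q=\|e^{-t}\varphi\|_{L^q(\Omega\times(0,T))}.$$
By causality, the bound $C_q$ is independent of $T$. By Mikhlin's theorem, the causal operator with symbol $1/S$ is bounded for the same norms.

**Proof of (a).** Let $p=d+2$. Choose $\delta_*$ with $4|k|\delta_*\max(1,C_2,C_p,C_{2p})\le\frac12$. Choose $n\in C^2(\mathbb R)$ with $n(u)=ku^2$ for $|u|\le\delta_*$, with $|n'|\le4|k|\delta_*$, and with $n''$ bounded. By contraction in $\|\cdot\|_2$, the truncated equation
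$$y=\mathcal M\big(\mathsf F-n(u_0+y)+n(u_0)\big)$$
has a unique solution on every interval $(0,T)$. This also proves the uniqueness assertion of the theorem.

Extend $y$ and $\mathsf F$ by zero to $t<0$, and write $\delta_hy=y(t)-y(t-h)$ for $h>0$. The contraction also works in $\|\cdot\|_{2p}$, and
$$\|\delta_hy\|_{2p}\le Ch+\tfrac12\|\delta_hy\|_{2p}.$$
So $y_t\in L^{2p}$, and $y_t=\mathcal M(\mathsf F_t-n'(u)y_t)$. Therefore $\psi=y_t-u_1\mathbf 1_{t>0}$ satisfies
$$\psi=-\mathcal M\Big(n'(u)\psi+(n'(u)-n'(u_0))u_1+c^2t\mathcal Au_0+(1*\mathsf b)\mathcal Au_1\Big).$$
Taking differences again gives, with $C$ depending on $T$ and the data,
$$\|\delta_h\psi\|_p\le\tfrac12\|\delta_h\psi\|_p+Ch(1+\|y_t\|_{2p})^2.$$
Thus $u_{tt}\in L^p$ and $u_t(0)=u_1$.

The function $Z=\mathsf F-n(u)+n(u_0)-y$ has $Z(0)=Z_t(0)=0$ and $Z_{tt}\in L^p$. On each eigenspace $\mathsf b*\mathcal Ay=Z$, and $\hat{\mathsf b}=S/z^2$. So $\mathcal Ay$ is obtained from $Z_{tt}$ by the multiplier $1/S$, and it belongs to $L^p$.

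Elliptic regularity and interpolation give $u\in W^{2,p}(\Omega\times(0,T))$. This space embeds in $C^1$ because $p>d+1$. Finally, let $T^\sharp$ be the first time at which $\|u(t)\|_\infty=\delta_*$, or $\infty$ if there is none. Up to that time, $u$ solves (18).

**Proof of (b).** For $d\le3$, $\mathsf D$ is an algebra. Set
$$\|u\|_X=\|u\|_{L^\infty(0,\infty;\mathsf D)}+\|u_t\|_{L^2(0,\infty;\mathsf D)}.$$
The function $u^L=u_0+\mathcal M\mathsf F$ solves the linear equation with data $(u_0,\rho_1)$. Since $\operatorname{Re}\hat K\ge0$, the energy inequality holds on each eigenspace. It bounds $u^L$ in $L^\infty(\mathsf D)$ by $C(\|u_0\|_{H^2}+\|\rho_1\|_{H^1})$.

On each eigenspace we also have $\widehat{u^L_t}=(z\rho_1-c^2\lambda u_0)/\mathcal D$. By (19), the integrals of $|z/\mathcal D|^2$ and $|\lambda/\mathcal D|^2$ over vertical lines are at most $C\lambda^{-1/2}$ and $C\lambda^{1/2}$, respectively. Plancherel's theorem gives
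$$\|u^L\|_X\le C\big(\|u_0\|_{H^3}+\|\rho_1\|_{H^2}\big).$$

If $N(0)=0$, then $\widehat{\mathcal MN}=(z/\mathcal D)\widehat{N_t}$. By (19), $(1+|z|)|z/\mathcal D|\le C$. Hence
$$\|\mathcal MN\|_X\le C\|\mathcal MN\|_{H^1(0,\infty;\mathsf D)}\le C\|N_t\|_{L^2(0,\infty;\mathsf D)}.$$
On $\{u\in X:u(0)=u_0\}$, define $\mathcal Tu=u^L-k\mathcal M(u^2-u_0^2)$. The last estimate gives
$$\|\mathcal Tu\|_X\le\|u^L\|_X+C\|u\|_X^2,$$
$$\|\mathcal Tu-\mathcal T\tilde u\|_X\le C\big(\|u\|_X+\|\tilde u\|_X\big)\|u-\tilde u\|_X.$$
For small data, $\mathcal T$ is a contraction on the ball of radius $2\|u^L\|_X$. Its fixed point is a global solution of (18), and it satisfies $|u|<\delta_*$. ∎
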